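\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Lines}{\mathcal L}
\newcommand{\Fam}{\mathcal S}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\nxt}{next}

\title{Greedy coverings, concave chains,\\ and halfspace range searching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the semigroup model of range searching, one stores the sums of $m$ subsets
of a set of $n$ weighted points in $\R^d$ and answers a query by adding up
stored sums. If the semigroup is idempotent, as it is for maxima, these subsets
may overlap. How many summands a halfspace query needs in this case has been
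open since the work of Br\"onnimann, Chazelle, and Pach (1993). Up to
logarithmic factors, the best lower bound is $(n^d/m)^{1/(d+1)}$, and the best
upper bound for arbitrary point sets has been $(n^d/m)^{1/d}$.

We treat the problem as one of covering a Boolean matrix with rectangles.
Greedy coverings give us a small dictionary of lines, and we glue pieces of
these lines into concave chains.

First, we settle the problem in the plane: the worst-case number of summands
is $(n^2/m)^{1/3}\, n^{o(1)}$ for all $2n\le m\le n^2$. With linear storage this
is $n^{1/3+o(1)}$, where the previous upper bound was $O(n^{1/2})$.
Second, we show that the known lower bound is tight, up to a factor of
$n^{o(1)}$, in every dimension $d$ when $m\ge n^{(2d-1)/3}$.
Third, for smaller $m$ we prove the upper bound $n^{1+o(1)}/m^{2/(2d-1)}$. This
improves the previous bound by a polynomial factor, but for $d\ge3$ it does not
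meet the lower bound.
\end{abstract}

\section{Introduction}

\emph{Halfspace range searching} is one of the basic problems of computational
geometry. We are given $n$ points in $\R^d$, with weights from a commutative
semigroup, and we want to preprocess them so that the total weight in any query
halfspace can be found quickly. The standard setting for lower bounds is the
\emph{semigroup model} of Fredman and Yao~\cite{Fre,Yao}. A data structure in
this model is a list of $m$ precomputed sums, and the cost of a query is the
number of these sums that are added to obtain the answer.

For queries that are simplices, the model is well understood. The optimal cost
is $n/m^{1/d}$ up to logarithmic factors, by results of Chazelle~\cite{Cha} and
Matou\v sek~\cite{Mat}. Arya, Mount, and Xia~\cite{AMX} proved that halfspaces
are just as hard over integral semigroups, such as the positive integers under
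addition, in which no point may be counted twice.

The picture is different for \emph{idempotent} semigroups, where $x+x=x$.
Maximum, Boolean OR, and set union are examples. Here a query may use any stored
subsets whose union is the set of points in the halfspace. Write $Q_d(n,m)$ for
the optimal worst-case cost. The study of this quantity goes back to the paper
``How hard is half-space range searching?'' by Br\"onnimann, Chazelle, and
Pach~\cite{BCP}. To our knowledge, the best bounds so far are
\begin{equation}\label{eq:known}
(n^d/m)^{1/(d+1)}/\polylog(n)\ \le\ Q_d(n,m)\ \le\ (n^d/m)^{1/d}\cdot\polylog(n)
\end{equation}
for fixed $d\ge2$ and $n\le m\le n^d$. The lower bound is from~\cite{AMX}. The
upper bound is the one for simplices, and it makes no use of idempotence. Even
in the plane and with linear storage, the answer has only been known to lie
between roughly $n^{1/3}$ and $n^{1/2}$.

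A data structure of this kind is a covering of a Boolean matrix with all-$1$
rectangles, or, equivalently, a rectifier network of depth~$2$. Chistikov,
Iv\'an, Lubiw, and Shallit~\cite{CILS} study such networks through the set cover
problem. They obtain lower bounds from solutions to the dual of its linear
relaxation, and upper bounds by splitting a matrix into subproblems and covering
each one greedily. We apply this approach to the matrix of points and
halfspaces.

\subsubsection*{Our results}

Throughout, $d$ is fixed, $\log$ is the binary logarithm, and $O^*(f)$ stands
for $f\cdot 2^{O(\sqrt{\log n\log\log n})}$. The hidden factor is thus
$n^{o(1)}$. Our main result (Theorem~\ref{th:main}) is that
\[
Q_d(n,m)=O^*\bigl((n^d/m)^{1/(d+1)}+n/m^{2/(2d-1)}\bigr)
\qquad\text{for } 2n\le m\le n^d .
\]

First, this determines the whole trade-off in the plane:
$Q_2(n,m)=(n^2/m)^{1/3}\,n^{o(1)}$. The proof has two steps. To achieve cost
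about $k$, we use a greedy covering to select a dictionary of about $n^2/k^3$
lines, such that every query line can be imitated by about $k$ segments of
dictionary lines. Storing one set per segment would only recover the old bound.
The second step saves another factor of $k$: it joins segments of
\emph{different} lines into concave chains and stores one set per chain. We
also give a short proof of the matching lower bound by a dual solution
(Theorem~\ref{th:lower}).

Second, in every dimension the lower bound in~\eqref{eq:known} is tight, up to
a factor of $n^{o(1)}$, for all $m\ge n^{(2d-1)/3}$. We reduce this case to the
plane by projecting from a few points, which are also chosen greedily.

Third, the upper bound in~\eqref{eq:known} can be improved by a polynomial
factor in every dimension, whenever $2n\le m\le n^{d-\Omega(1)}$. So over
idempotent semigroups, halfspaces are strictly easier than simplices on
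worst-case inputs. With linear storage our exponent is $1-2/(2d-1)$ instead of
$1-1/d$. In $\R^3$ this is $3/5$ instead of $2/3$, and the lower bound is $1/2$.
We do not close the gap that remains for $d\ge3$ and $m<n^{(2d-1)/3}$.

\section{Discussion and related work}

As in the lower bounds cited above, we count only semigroup operations. We make
no claim about the time needed to find the summands for a given query.

The closest earlier \textbf{upper bound} is due to da Fonseca and
Mount~\cite{FM}. It matches the lower bound in~\eqref{eq:known} for
\emph{uniformly distributed} points, and it rests on the observation that one
round convex body can serve many halfspaces that nearly touch it. That
construction depends on Euclidean distances, which say nothing about an
arbitrary point set. Our chains are a combinatorial substitute for these bodies.
For arbitrary point sets, the work after Matou\v sek's, such as that of
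Chan~\cite{Chan} and of Chan and Zheng~\cite{CZ}, has improved logarithmic
factors and kept the exponent. See Agarwal~\cite{Aga} for a survey. The role of
idempotence has also been studied for approximate range searching~\cite{AMM}
and for orthogonal ranges~\cite{Afs}.

\textbf{Concave chains} are a standard tool for the $k$-set problem; see
Agarwal et al.~\cite{AACS} and Dey~\cite{Dey}. We borrow from there the idea of
turning from one line to the next in the order of slopes, and of counting chains
by their starting points. Our setting has an extra difficulty. A query line is
only similar to a dictionary line, so the chain must turn far enough to get
below the query, and the turn must not cut off the points that the query needs.
We therefore collect the points in one interval and turn in the next. A halving
argument, of the kind used in heavy-path decompositions~\cite{ST}, shows that
this is almost always possible. Our bound on the size of the dictionary adapts
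Sz\'ekely's use of the crossing lemma~\cite{Sze}.

The planar \textbf{lower bound} is known up to logarithmic factors~\cite{AMX},
and we include a proof to make the planar result self-contained. It uses the
usual grid with many point--line incidences. Erickson~\cite{Eri} used
incidences in a similar way for offline problems.

\section{Range searching and coverings}
\label{s:pre}

\subsubsection*{Schemes}
Let $P$ be a finite set of labelled points in $\R^d$; we allow points to
coincide. A \emph{range} is the set of points of $P$ in some halfspace. A family
of subsets of $P$ is a \emph{$(q,e)$-scheme} if every range $H$ contains at most
$q$ members of the family whose union misses at most $e$ points of $H$. The
\emph{size} of a scheme is the number of its members. Define $Q_d(n,m)$ as the
least $q$ such that every set of $n$ points in $\R^d$ has a $(q,0)$-scheme of
size at most $m$. Such a scheme answers queries over every idempotent semigroup,
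and for set union the semigroup model allows nothing else.

We use three simple facts. Adding the $n$ singletons turns a $(q,e)$-scheme
into a $(q+e,0)$-scheme. A scheme for $P$ restricts to a scheme for any subset
of $P$. Finally, every range can be cut off by a hyperplane that avoids $P$, so
it remains a range after a small perturbation of the points. In upper bounds we
may therefore assume that $P$ is in general position.

\subsubsection*{Coverings of Boolean matrices}
Consider the matrix with a row for each range and a column for each point, and
with a $1$ where the point belongs to the range. A \emph{rectangle} is a pair
$(G,S)$, where $G$ is a set of ranges and $S$ is a set of points contained in
all of them. A $(q,0)$-scheme of size $m$ is the same as a covering of the $1$s
with $m$ rectangles such that each row meets at most $q$ of them.

\begin{example}
Let $\varphi$ be a concave piecewise linear function, and let $S_i$ be the set
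of points vertically below its $i$th edge. A query line that lies above
$\varphi$ and needs $S_i$ can use $S_1\cup S_2\cup\cdots$ instead. One stored set
then replaces all the $S_i$. The additional points do no harm, because they
belong to the range and the semigroup is idempotent.
\end{example}

\section{Fractional and greedy coverings}
\label{s:tools}

Let $\Fam$ be a family of subsets of a finite set $U$, with a cost $w(S)$ for
each $S\in\Fam$. A \emph{fractional covering} assigns numbers $x_S\ge0$ so that
$\sum_{S\ni u}x_S\ge1$ for all $u\in U$. Its cost is $\sum_S w(S)x_S$. A
\emph{dual solution} assigns weights $y_u\ge0$ so that
$y(S):=\sum_{u\in S}y_u\le w(S)$ for all $S\in\Fam$. Every fractional covering
has cost at least $y(U)$, because
$y(U)\le\sum_S x_S\,y(S)\le\sum_S x_S\,w(S)$.

In the other direction, if all dual solutions have small value, then the greedy
algorithm finds a small covering. This algorithm repeatedly takes a set with the
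largest number of uncovered elements. The next lemma is a form of the greedy
covering lemma of Sapozhenko, Stein, and Lov\'asz~\cite{Sap,Ste,Lov}.

\begin{lemma}\label{l:greedy}
Let $0<\gamma\le1$. Suppose that for all weights $y\ge0$ on $U$ there is an
$S\in\Fam$ with $y(S)\ge\gamma\,y(U)$. Then the greedy covering has at most
$1+\gamma^{-1}\ln|U|$ sets.
\end{lemma}

\begin{proof}
Give weight $1$ to the uncovered elements and $0$ to the others. Each step then
covers a $\gamma$ fraction of what remains, so at most $|U|e^{-\gamma s}$
elements are left after $s$ steps.
\end{proof}

\begin{corollary}\label{c:net}
Let $M\ge1$ subsets of an $n$-element set $P$ be given, and let $1\le b\le n$.
There is a set $X\subseteq P$ with $|X|\le1+(n/b)\ln M$ that meets each given
subset of size at least $b$.
\end{corollary}

\begin{proof}
Let $U$ consist of the given subsets of size at least $b$, and let a point cover
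the subsets that contain it. A random point covers each of them with probability
at least $b/n$, so Lemma~\ref{l:greedy} applies with $\gamma=b/n$.
\end{proof}

\section{Lower bound for planar grids}
\label{s:lower}

\begin{theorem}\label{th:lower}
If $m\ge n$, then
$Q_2(n,m)\ge\frac34\bigl\lfloor\frac14(n^2/m)^{1/3}\bigr\rfloor$.
\end{theorem}

\begin{proof}
Put $a=\lfloor\frac14(n^2/m)^{1/3}\rfloor$ and assume that $a\ge1$. Then
$2a^2\le n$, so $c=\lfloor n/(2a^2)\rfloor\ge n/(4a^2)$. Take the grid
$\{1,\dots,a\}\times\{1,\dots,2ac\}$, which has at most $n$ points. Take the
closed halfplanes below the lines $y=sx+t$, for integers $1\le s\le c$ and
$1\le t\le ac$. There are $N=ac^2\ge n^2/(16a^3)\ge4m$ lines, and each passes
through $a$ grid points.

Let a rectangle $(G,S)$ cost $|G|+a$. Give weight $1$ to an entry of the matrix
if its point lies on its line, and weight $0$ otherwise. We check that this is a
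dual solution. If a line of $G$ contains $j\ge2$ points of $S$, then these
points span a segment on the upper boundary of the convex hull of $S$, of
horizontal length at least $j-1$. The projections of these segments to the
$x$-axis do not overlap. Hence the weight of $(G,S)$ is at most $|G|+a$.

All fractional coverings therefore cost at least $Na$. A $(q,0)$-scheme of size
$m$ gives a covering of cost at most $Nq+ma$. So $q\ge a(1-m/N)\ge3a/4$.
\end{proof}

\section{Upper bound for halfplanes}
\label{s:plane}

\begin{theorem}\label{th:plane}
Let $1\le k\le n$. Every set of $n$ points in the plane has an
$(O^*(k),O^*(k))$-scheme of size $O^*\bigl(n^2/k^3+(n/k)^{3/2}\bigr)$.
\end{theorem}

The second term matters only when the size is less than $n$. We need that case
in Section~\ref{s:space}.

Assume that $n\ge4$, that the points of $P$ have distinct abscissas, and that no
three are collinear. It suffices to treat the ranges that lie below nonvertical
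lines, since the others are handled by reflection. For each such range fix a
line that defines it and avoids $P$. Let $\Lines$ be the set of these lines;
then $|\Lines|\le n^2$. We regard lines as functions of $x$. A point is said to
be \emph{over} an interval if its abscissa lies in that interval.

The construction has two integer parameters $b$ and $\mu$, which we fix at the
end. They satisfy $1\le b\le n$ and $\mu\ge\nu$, where
$\nu=\lceil1+6(n/b)\ln n\rceil$. Put
\[
\rho=1+(\nu^2/\mu)^{1/3}.
\]
We will obtain an $(O^*(\rho),O^*(b\rho))$-scheme of size $O^*(\mu)$.

\subsubsection*{Markers and windows}

For an interval $I$ and lines $g,\ell\in\Lines$, consider the set of points of
$P$ over $I$ that are below $g$ but not below $\ell$. There are at most $n^6$
such sets. By Corollary~\ref{c:net}, some $X\subseteq P$ with $|X|\le\nu$ meets
all those that have at least $b$ points. Call the points of $X$ \emph{markers}.
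The \emph{pattern} of a line on $I$ is the set of markers over $I$ that lie
below the line. By the choice of $X$:
\begin{equation}\label{eq:net}
\parbox{0.85\textwidth}{if $g,\ell\in\Lines$ have the same pattern on $I$, then
fewer than $b$ points of $P$ over $I$ are below $g$ but not below $\ell$.}
\end{equation}

Let $\Lambda=2^{\lceil\sqrt{\log n\log\log n}\,\rceil}$, and let $D$ be the
least positive integer with $\Lambda^D\ge n/b$. Take an interval that contains
the abscissas of all points. Divide it into $\Lambda^D$ consecutive intervals,
with at most $b$ points over each and no point over an endpoint. These are the
leaves of a complete $\Lambda$-ary tree of depth $D$, in which every node is the
union of its children.

Let $K$ be an internal node with children $K_1,\dots,K_\Lambda$, from left to
right. For $i<j$, the interval $W=K_i\cup\dots\cup K_j$ is a \emph{window} of
$K$. Let $\xi_W$ be the right endpoint of $K_i$. The \emph{type} of $W$ consists
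of $i$, $j$, and the depth of $K$. There are at most $T=D\Lambda^2=O^*(1)$
types. The windows of one type are disjoint, and there are at most
$\Lambda^{D-1}\le n/b\le\nu$ of them.

\subsubsection*{The dictionary}

A set of lines $R$ \emph{supports} a line $g$ on a window $W$ if some
$\ell\in R$ has the same pattern on $W$ as $g$ and satisfies
$\ell(\xi_W)\le g(\xi_W)$.

\begin{lemma}\label{l:patterns}
Fix a type and $r$ lines from $\Lines$. The number of distinct patterns of these
lines on a window, summed over the windows of this type, is at most
$4(r\nu)^{2/3}+6\nu$.
\end{lemma}

\begin{lemma}\label{l:dictionary}
There is a set $R\subseteq\Lines$ of size $O(\mu\log n)$ that supports every
$g\in\Lines$ on all but at most $12T\rho$ windows.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:patterns}]
Consider one window. Let $t$ be the number of markers over it, and let $c$ be
the number of pairs of the given lines that cross over it. Only these $t$
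markers take part in the following argument.

At most $t+1$ patterns consist of all the markers to the right of some abscissa.
For any other pattern $\sigma$ there are markers $p\in\sigma$ and
$q\notin\sigma$ with $p$ to the left of $q$. Choose such a pair for which the
slope of $pq$ is least. This slope is the largest slope of a line that has
$\sigma$ on or below it and the other markers on or above it, and the only such
line with this slope is $pq$. Hence $\sigma$ consists of $p$ and the markers
strictly below the line $pq$. In particular, different patterns give different
segments.

Suppose that the segments $pq$ and $p'q'$ of patterns $\sigma$ and $\sigma'$
cross at an interior point, and that $p'q'$ has the larger slope. Then $p$ is
strictly above the line $p'q'$, and $q$ is strictly below it. So
$p\in\sigma\setminus\sigma'$ and $q\in\sigma'\setminus\sigma$, and any two lines
with patterns $\sigma$ and $\sigma'$ cross over the window. Thus at most $c$
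pairs of segments cross.

The crossing lemma~\cite{ACNS,Lei} says that every drawing of a simple graph
with $t$ vertices and $e\ge4t$ edges has at least $e^3/(64t^2)$ crossings. It
follows that the window has at most $5t+1+4t^{2/3}c^{1/3}$ patterns. Over all
windows of the type, the numbers $t$ add up to at most $\nu$. The numbers $c$
add up to at most $r^2$, since two lines cross at most once. H\"older's
inequality now gives the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:dictionary}]
Say that a $\mu$-tuple of lines from $\Lines$ \emph{covers} $g$ if it supports
$g$ on all but at most $12T\rho$ windows. We verify the hypothesis of
Lemma~\ref{l:greedy} with $U=\Lines$ and $\gamma=1/2$.

Given weights on $\Lines$, not all zero, draw $g_0,\dots,g_\mu$ independently
with probabilities proportional to the weights. Call an index $s$
\emph{exposed} on $W$ if the other $\mu$ lines do not support $g_s$ on $W$. If
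two of the lines have the same pattern on $W$, then one supports the other. So
the number of exposed indices on $W$ is at most the number of patterns on $W$.
By symmetry and Lemma~\ref{l:patterns}, the expected number of windows on which
the index $0$ is exposed is at most
\[
T\cdot\frac{4((\mu+1)\nu)^{2/3}+6\nu}{\mu+1}\ \le\ 6T\rho .
\]
By Markov's inequality, $(g_1,\dots,g_\mu)$ covers $g_0$ with probability at
least $1/2$. Some tuple therefore covers half of the total weight.

The greedy covering thus consists of $O(\log n)$ tuples. Let $R$ be the set of
all their lines. Adding lines never destroys support, so $R$ has the required
property.
\end{proof}

\subsubsection*{Concave chains}

Fix $R$ as in Lemma~\ref{l:dictionary}. Let $W=K_i\cup\dots\cup K_j$ be a
window, and let $\pi$ be the pattern on $W$ of some line of $R$. Among the lines
of $R$ with this pattern, fix one that is lowest at $\xi_W$ and denote it by
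$\ell_{W,\pi}$.

Call $K_i$ the \emph{head} of $W$, and $K_{i+1}\cup\dots\cup K_j$ its
\emph{tail}. The markers of $\pi$ over the tail form the \emph{tail pattern} of
$\pi$. The pair $\tau=(W,\pi)$ is a \emph{left task} if, among the lines of $R$
with this pattern on the tail, more than half have pattern $\pi$ on $W$.
Consequently, different left tasks in the same window have different tail
patterns.

The \emph{line} of the task is $\ell_\tau=\ell_{W,\pi}$. Its \emph{piece} is the
set of points of $P$ over the head that lie below $\ell_\tau$. A line $g$
\emph{fits} $\tau$ if it has pattern $\pi$ on $W$ and $g(x)\ge\ell_\tau(x)$ for
all $x\le\xi_W$.

\emph{Right tasks} are the mirror image. Their head is $K_j$, their tail is
$K_i\cup\dots\cup K_{j-1}$, and fitting requires $g(x)\ge\ell_\tau(x)$ for all
$x\ge\xi_W$. In both cases, the ray on which we compare $g$ and $\ell_\tau$
contains the head.

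\begin{lemma}\label{l:chains}
There is a family of at most $2T(|R|+2\nu)$ subsets of $P$ with the following
property. For every task, some member of the family contains the piece of the
task and lies below every line that fits the task.
\end{lemma}

\begin{proof}
We construct at most $|R|+2\nu$ sets for the left tasks of one type. Right
tasks are symmetric.

Group the tasks of each window by the number of markers in their tail patterns,
and call each group a \emph{ladder}. A window with $t$ markers has at most $t+1$
ladders, so there are at most $2\nu$ ladders in total.

Let $\tau$ and $\tau'$ be different tasks of one ladder. Their tail patterns
$\sigma$ and $\sigma'$ are different and have the same size. So there are
markers $p\in\sigma\setminus\sigma'$ and $q\in\sigma'\setminus\sigma$, and the
lines $\ell_\tau$ and $\ell_{\tau'}$ cross. Order each ladder by decreasing
slope, and suppose that $\tau$ comes before $\tau'$. Then $q$ is to the left of
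$p$. Every line $g$ with tail pattern $\sigma$ is lower than $\ell_{\tau'}$ at
the abscissa of $q$ and higher at the abscissa of $p$. For every such $g$, and
in particular for $g=\ell_\tau$, we conclude that
\begin{equation}\label{eq:turn}
g\le\ell_{\tau'}\ \text{ to the left of the tail,}\qquad
g\ge\ell_{\tau'}\ \text{ to the right of the tail.}
\end{equation}

We now link the tasks into paths. In each window, a line of $R$ is the line of
at most one task. So the tasks with a given line are ordered from left to right.
Given a task $\tau$, move one step along its ladder to a task $\tau'$, and then
move right to the following task with the line $\ell_{\tau'}$. If both moves are
possible, call the result $\nxt(\tau)$.

Both moves are injective, so $\nxt$ is injective. It always leads to a window
further to the right, so it splits the tasks into disjoint paths. A task starts
a path only in two cases: it is the leftmost task of its line, or the preceding
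task of its line is the first in a ladder. Hence there are at most $|R|+2\nu$
paths. For each path, we put the union of the pieces of its tasks into the
family.

Consider a path $\tau_1,\dots,\tau_s$ with lines $\ell_1,\dots,\ell_s$ and heads
$J_1,\dots,J_s$. The line $\ell_{a+1}$ belongs to the task that follows $\tau_a$
in its ladder. By~\eqref{eq:turn}, we have $\ell_a\le\ell_{a+1}$ on
$J_1,\dots,J_a$, and $\ell_a\ge\ell_{a+1}$ on $J_{a+1},\dots,J_s$. Chaining these
inequalities gives
\[
\ell_c\le\ell_a\quad\text{on } J_c,\qquad\text{for all $a$ and $c$.}
\]
In other words, the heads carry parts of one concave function, $\min_a\ell_a$.

Let $g$ fit $\tau_a$. If $c\le a$, then $\ell_c\le\ell_a\le g$ on $J_c$, by the
definition of fitting. If $c>a$, then $\ell_c\le\ell_{a+1}\le g$ on $J_c$,
by~\eqref{eq:turn}. So all pieces of the path lie below $g$.
\end{proof}

\subsubsection*{Answering a query}

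Fix $g\in\Lines$. A node of the tree is \emph{handled} if it is the head of a
task that $g$ fits. For such a node, Lemma~\ref{l:chains} provides a stored set
that lies below $g$. By~\eqref{eq:net}, this set contains all but fewer than $b$
of the points that are over the node and below $g$.

\begin{lemma}\label{l:exceptions}
Suppose that $R$ supports $g$ on all windows of a node $K$. Then at most
$u=8\log n+1$ children of $K$ are not handled.
\end{lemma}

\begin{proof}
For $i\le j$, let $N(i,j)$ be the number of lines in $R$ that have the same
pattern as $g$ on $K_i\cup\dots\cup K_j$. This number cannot increase when the
interval grows. It is at most $|R|\le n^2$, and it is at least $1$ because $g$
is supported on the window $K_1\cup\dots\cup K_\Lambda$.

Let $E$ be the set of indices of the children that are not handled, and take
$i<j$ in $E$. Let $\pi$ be the pattern of $g$ on $W=K_i\cup\dots\cup K_j$. Since
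$g$ is supported on $W$, we have $\ell_{W,\pi}(\xi_W)\le g(\xi_W)$. Hence
$\ell_{W,\pi}\le g$ on at least one of the two rays that start at $\xi_W$. If
this is the left ray, then $(W,\pi)$ is not a left task, since otherwise $K_i$
would be handled. If it is the right ray, then $(W,\pi)$ is not a right task.
Therefore
\[
N(i,j)\le\tfrac12N(i+1,j)\qquad\text{or}\qquad N(i,j)\le\tfrac12N(i,j-1).
\]
For a fixed $j$, the first inequality holds for at most $2\log n$ values of $i$.
For a fixed $i$, the second holds for at most $2\log n$ values of $j$. So
$\binom{|E|}2\le4|E|\log n$, which gives $|E|\le8\log n+1$.
\end{proof}

We can now finish the proof of Theorem~\ref{th:plane}. The scheme is the family
from Lemma~\ref{l:chains}, and its size is $O^*(\mu)$. To answer the query $g$,
start by visiting the root. At each visited internal node, take one stored set
for every handled child and visit all the other children.

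Let $v_s$ be the number of visited nodes at depth $s$. Let $f_s$ be the number
of nodes at depth $s$ that have a window on which $g$ is not supported. By
Lemmas~\ref{l:exceptions} and~\ref{l:dictionary},
\[
v_0=1,\qquad v_{s+1}\le u\,v_s+\Lambda f_s,\qquad \sum_s f_s\le12T\rho .
\]
Since $D\le1+\sqrt{\log n/\log\log n}$, we have $u^D=O^*(1)$. So the total
number of visited nodes is
\[
V\le(D+1)\,u^D\,(1+12\Lambda T\rho)=O^*(\rho).
\]
We use at most $\Lambda V$ stored sets, and all of them lie below $g$. Every
point of $P$ is over a handled child of a visited node or over a visited leaf.
In each of these intervals we miss at most $b$ points of the range. This gives
an $(O^*(\rho),O^*(b\rho))$-scheme.

It remains to choose the parameters. If $k\le n^{1/3}$, take $b=1$ and
$\mu=\max(\nu,\lceil n^2/k^3\rceil)$. Then $\mu=O^*(n^2/k^3)$ and $\rho=O^*(k)$.
If $k>n^{1/3}$, take $b=\lceil(k^3/n)^{1/2}\rceil$ and $\mu=\nu$. Then
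$\mu=O^*((n/k)^{3/2})$ and $\rho=O^*((n/k)^{1/2})$, so both $\rho$ and $b\rho$
are $O^*(k)$. \qed

\section{Upper bound for halfspaces}
\label{s:space}

\begin{theorem}\label{th:main}
For every fixed $d\ge2$ and all $2n\le m\le n^d$,
\[
Q_d(n,m)=O^*\bigl((n^d/m)^{1/(d+1)}+n/m^{2/(2d-1)}\bigr).
\]
\end{theorem}

The first term is the larger one exactly when $m\ge n^{(2d-1)/3}$. In the plane
this always holds. Theorem~\ref{th:lower} for $d=2$, and the lower bound of
Arya, Mount, and Xia in~\eqref{eq:known} for $d\ge3$, give the following.

\begin{corollary}
If $\max(2n,\,n^{(2d-1)/3})\le m\le n^d$, then
$Q_d(n,m)=(n^d/m)^{1/(d+1)}\,n^{\pm o(1)}$. In particular,
$Q_2(n,2n)=n^{1/3+o(1)}$.
\end{corollary}

We derive Theorem~\ref{th:main} from an extension of Theorem~\ref{th:plane}.

\begin{lemma}\label{l:induction}
Let $d\ge2$, and let $k$ be an integer with $1\le k\le n$. Every set of at most
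$n$ points in $\R^d$ has an $(O^*(k),O^*(k))$-scheme of size
$O^*\bigl(n^d/k^{d+1}+(n/k)^{d-1/2}\bigr)$.
\end{lemma}

\begin{proof}
We use induction on $d$. The case $d=2$ is Theorem~\ref{th:plane}. Let $d\ge3$.
We may assume that $|P|=n$ and that the points have distinct first coordinates.

Write each range as $H=\{p\in P:\langle a,p\rangle<c\}$, where the values
$\langle a,p\rangle$ for $p\in P$ are distinct. Ranges with fewer than $k$
points may be missed entirely. In each other range, call the $k$ points with the
largest values its \emph{top}. There are $O(n^d)$ ranges. By
Corollary~\ref{c:net}, some set $Z\subseteq P$ of size $O((n/k)\log n)$ meets
every top.

For $z\in Z$ and $s\in\{-1,1\}$, let $P_{z,s}=\{p\in P: s(p_1-z_1)>0\}$. Project
this set from $z$ to $\R^{d-1}$ by the map
\[
p\ \mapsto\ \bar p=\frac{(p_2-z_2,\dots,p_d-z_d)}{|p_1-z_1|}.
\]
Take the scheme for the image given by the induction hypothesis, and regard its
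members as subsets of $P_{z,s}$. Our scheme is the union of these $2|Z|$
families. Each increase in the dimension thus multiplies the size by
$O((n/k)\log n)$, as required.

Given a range $H$ with at least $k$ points, choose $z\in Z$ in its top. The set
$H'=\{p\in P:\langle a,p-z\rangle<0\}$ is contained in $H$ and misses at most
$k$ of its points. Every point of $H'$ is in $P_{z,1}$ or $P_{z,-1}$. For
$p\in P_{z,s}$,
\[
p\in H'\quad\Longleftrightarrow\quad
s\,a_1+\langle(a_2,\dots,a_d),\bar p\,\rangle<0 .
\]
So $H'\cap P_{z,s}$ is a range of the projected set. The two corresponding
families contain $O^*(k)$ subsets of $H'$ that together miss $O^*(k)$ points of
$H'$, and hence $O^*(k)$ points of $H$.
\end{proof}

To finish the proof of Theorem~\ref{th:main}, let $\Gamma\ge1$ be the factor
hidden in the size bound of Lemma~\ref{l:induction}, and put
\[
k=\Bigl\lceil4\Gamma\bigl((n^d/m)^{1/(d+1)}+n/m^{2/(2d-1)}\bigr)\Bigr\rceil .
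\]
If $k>n$, the singletons alone suffice. Otherwise, each of $n^d/k^{d+1}$ and
$(n/k)^{d-1/2}$ is at most $m/(4\Gamma)$, so the lemma gives a scheme of size at
most $m/2$. Adding the $n\le m/2$ singletons yields an $(O^*(k),0)$-scheme of
size at most $m$. \qed

\begin{remark}
Our stored sets bend in one direction only: in $\R^d$, each is obtained from a
planar chain by undoing $d-2$ projections. The sets used for uniformly
distributed points bend in all $d-1$ directions. We do not know whether
arbitrary point sets admit a similar construction. This is what the present
method lacks in the range $m<n^{(2d-1)/3}$.
\end{remark}

\end{document}
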